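# Exact entanglement of many correlated photons in non-Hermitian photonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract:** The non-Hermitian skin effect has been observed to suppress the entropy of two correlated photons, as estimated from waveguide populations. Here we treat the full reduced density matrix and take the photon number $N$ to infinity. We prove a variational principle that identifies the orbitals into which the photons condense, and apply it to two open chains with skin depth $1/g$. With coherent coupling, all modes have the same lifetime, and the Rényi entropy is $\log N$ at $g=0$. For every $g>0$ and at typical distances, it instead tends to $\log(1+\operatorname{sech}2g)$. The photons gather in the first two waveguides, and any $k$ of them have the entanglement spectrum $(1\pm\tanh^k g)/2$. A generic second-neighbor coupling removes this remainder. With dissipative coupling, as in the experiment, the entropy vanishes after a distance proportional to the lattice size if $g>0$, but stays positive on that scale if $g=0$.

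## I. INTRODUCTION

Asymmetric coupling drives the modes of an open lattice to one edge [1,2]. This non-Hermitian skin effect (NHSE) also limits entanglement. Kawabata, Numasawa and Ryu found that it produces an area law for free fermions [3]. Gao *et al.* brought the question to photonics [4]. They launched two photons into a silicon lattice and observed that a Rényi entropy of one photon decreases as the asymmetry grows. Their estimator omits the off-diagonal elements of the density matrix, so it cannot separate loss of entanglement from localization. The size of the effect on the full entropy, and its fate for many photons, were left open.

Bosonic Fock states are not Gaussian, so the fermionic methods do not carry over. Mochizuki and Hamazaki showed that noisy loss sends all bosons into one mode [5]. Komissarov, Dalla Torre and Chakraborty expressed spatial entanglement through permanents and related its scaling to the number of long-lived modes [6]. Both mechanisms rely on unequal decay rates. Other studies concern eigenstates of interacting nonreciprocal chains [7] or incoherent transport [8]. To our knowledge, the entanglement that the NHSE leaves among many propagating photons has not been determined.

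In this work, we first reduce the many-photon problem to a maximization over one orbital. We then solve it for a chain whose modes all decay equally, which isolates the NHSE and gives the entanglement spectrum in closed form. Finally, we prove the suppression for the type of coupling used in Ref. [4]. All results are analytical.

Two earlier ideas enter our argument. Permanents of Gram matrices are related to maximal products of linear forms [9,10]. Also, photons with polarizations spread around a great circle form a NOON state when forced into one spatial mode [11]. We show that the NHSE produces a similar arrangement by itself.

## II. THEORY

### A. The non-Hermitian photonic lattices

Consider $L$ waveguides with basis vectors $e_x=|x\rangle$, and put $p=L+1$. The Hatano–Nelson matrix with open ends is

$$h=\sum_{x=1}^{L-1}\left(e^{g}|x\rangle\langle x+1|+e^{-g}|x+1\rangle\langle x|\right)=Dh_0D^{-1}. \tag{1}$$

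Here $h_0$ is the matrix at $g=0$, $D=\operatorname{diag}(1,r,r^2,\dots)$, and $r=e^{-g}$ with $g\ge0$. We study a coherently coupled and a dissipatively coupled chain:

$$H_c=h+\mu h^2-i\gamma,\qquad H_d=ih-i\gamma. \tag{2}$$

The uniform loss $\gamma$ makes the lattice passive and cancels on normalization. The real parameter $\mu$ adds a second-neighbor coupling, which breaks sublattice symmetry. Up to signs and units, $H_d$ is the nearest-neighbor part of the effective Hamiltonian of Ref. [4]. In both chains, setting $g=0$ removes the NHSE without changing the spectrum.

### B. The state and entropy of correlated photons

One photon enters each waveguide of a set $X$, with $|X|=N$. We keep the events in which all $N$ photons arrive. The jumps of a lossy master equation only lower the photon number, so its $N$-photon block evolves exactly under the effective Hamiltonian. At propagation distance $t$ the conditional state is

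$$|\Psi\rangle\propto\prod_{j\in X}a^\dagger(u_j)|0\rangle,\qquad
u_j\propto\begin{cases}De^{-it(h_0+\mu h_0^2)}e_j&\text{for }H_c,\\ De^{th_0}e_j&\text{for }H_d.\end{cases} \tag{3}$$

The orbitals $u_j$ are unit vectors in $\ell^2$, and $a^\dagger(u)$ creates a photon in $u$.

Let $\rho_k$ be the reduced density matrix of $k$ photons, with unit trace. As in Ref. [4], we consider the entanglement of one photon with the rest,

$$S_2=-\log\operatorname{Tr}\rho_1^2, \tag{4}$$

but we retain every matrix element. Orthonormal orbitals give $S_2=\log N$.

### C. A variational principle for many photons

Let $\nu_N=N^{-1}\sum_j\delta_{u_j}$ be the empirical distribution of the orbitals. For a one-photon operator $A$, let $\hat A$ be its sum over all photons.

**Theorem 1.** *Suppose that $\nu_N$ converges weakly to a probability measure $\nu$ on the unit sphere of $\ell^2$. Define*

$$F(z)=\int\log|\langle z,u\rangle|^2\,d\nu(u),$$

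*and assume $F_*=\sup_{\|z\|=1}F(z)>-\infty$. Then the set $\mathcal M$ of unit maximizers is nonempty. For every bounded Hermitian $A$,*

$$\lim_{N\to\infty}\frac1N\log\langle\Psi|e^{\hat A}|\Psi\rangle=\sup_{\|w\|=1}\left[F(w)-\log\langle w|e^{-A}|w\rangle\right]-F_*. \tag{5}$$

*If $\langle w|A|w\rangle=a$ for all $w\in\mathcal M$, then $\|(\hat A/N-a)\Psi\|\to0$.*

The proof is in Appendix A. If the maximizer $z$ is unique up to a phase, the choice $A=|z\rangle\langle z|$ gives complete condensation, and $S_2\to0$. Several maximizers can leave a finite entanglement.

## III. ENTANGLEMENT SUPPRESSED BY THE SKIN EFFECT

### A. Coherent coupling and the residual entanglement

At $g=0$ the normalized evolution under $H_c$ is unitary, so $S_2=\log N$ at every distance. For $g>0$, define

$$z_\pm=\frac{e_1\pm re_2}{\sqrt{1+r^2}},\qquad \rho_k^\infty=\frac12\sum_{\pm}\left(|z_\pm\rangle\langle z_\pm|\right)^{\otimes k}, \tag{6}$$

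and let $\Delta_k(t)=\|\rho_k(t)-\rho_k^\infty\|_1$.

**Theorem 2.** *Fix $g>0$ and $k\ge1$, and evolve with $H_c$.*

*(a) Let $\mu=0$. For each $\epsilon>0$ there is $N_0$ such that, for all $L\ge N\ge N_0$ and every input set $X$,*

$$\limsup_{T\to\infty}\frac1T\left|\{t\in[0,T]:\Delta_k(t)\ge\epsilon\}\right|\le\epsilon .$$

*(b) Let $\mu=0$, fix $f\in(0,1]$, and let $X$ range over blocks of at least $fL$ consecutive sites. Then*

$$\lim_{\tau\to\infty}\ \limsup_{L\to\infty}\ \max_X\ \Delta_k(\tau p/2)=0 .$$

*(c) If $\mu$ is transcendental, and hence for almost every $\mu$, statement (a) holds with $\rho_k^\infty$ replaced by $(|e_1\rangle\langle e_1|)^{\otimes k}$.*

The proof occupies Appendices B and C. Part (a) allows any input pattern and any filling. It must exclude some distances, because the initial state recurs in a finite chain. Part (b) needs no average over distance. It shows that the limit is approached on the ballistic scale, since $\tau$ counts the crossings of the lattice at the largest group velocity of $h_0$.

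Because $\langle z_+,z_-\rangle=\tanh g$, the nonzero eigenvalues of $\rho_k^\infty$ are

$$\lambda_\pm=\tfrac12\left(1\pm\tanh^k g\right). \tag{7}$$

They fix every Rényi entropy of order greater than one. In particular, for $\mu=0$ and in the sense of Theorem 2,

$$\boxed{S_2\longrightarrow\log\left(1+\operatorname{sech}2g\right).} \tag{8}$$

Any nonzero asymmetry therefore reduces $\log N$ to less than $\log2$, and the remainder decreases strictly with $g$. However large the skin depth, the fraction of photons beyond the second waveguide tends to zero. The marginals (6) are those of a cat state with branches $z_+$ and $z_-$. Taking $k\to\infty$ after $N\to\infty$ leaves exactly one bit of entanglement.

The two branches come from sublattice symmetry. In a suitable gauge it makes every orbital real. The function $F$ is then maximized by a complex orbital, and so also by its conjugate. Part (c) shows that breaking the symmetry leaves a single branch.

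### B. Dissipative coupling and the rate of suppression

For $H_d$ at fixed $L$, every orbital aligns with the least lossy mode as $t\to\infty$. The full entropy then vanishes even at $g=0$. The NHSE acts on the distance needed for this to happen.

**Theorem 3.** *Fix $f,\alpha_0,\tau>0$. For each $L$, let $X$ be any set of at least $fL$ sites in $[\alpha_0p,(1-\alpha_0)p]$. Evolve with $H_d$ to $t=\tau p/2$, and let $L\to\infty$.*

*(a) If $\tau\sinh g\ge1$, then $S_2\to0$.*

*(b) If $g=0$, then $\liminf S_2>0$, whatever the value of $\tau$.*

The proof is in Appendix D. The condition in (a) says that a packet drifting at speed $2\sinh g$ has crossed the lattice. The two chains being compared have identical spectra, so the difference is due to the NHSE.

### C. Retrieving the entropy from photon counts

For two photons, the omitted coherences can be recovered without phase measurements. Choose phases so that the two orbitals have overlap $s\ge0$. In the orthonormal basis along their sum and difference, the state is proportional to $[(1+s)a_+^{\dagger2}-(1-s)a_-^{\dagger2}]|0\rangle$. Thus $\rho_1$ has the known eigenvalues $(1\pm s)^2/[2(1+s^2)]$ [12].

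Let $P_{\rm ind}$ and $P_{\rm dist}$ be the total probabilities that both photons survive, for indistinguishable and for distinguishable inputs. Their ratio is $1+s^2$, so in any linear lattice

$$S_2=\log\frac{2(1+V)^2}{1+6V+V^2},\qquad V=\frac{P_{\rm ind}}{P_{\rm dist}}-1. \tag{9}$$

For many photons, $\rho_1^\infty$ is diagonal, and Eq. (8) can be tested with intensities. Mixing the first two waveguides on a balanced coupler reveals the branches. By Eq. (6), the fraction of photons in the symmetric output tends to $(1\pm\operatorname{sech}g)/2$, each sign occurring in half of the runs.

## IV. DISCUSSION

We have shown that the NHSE suppresses the full interphoton entanglement, and have determined what remains for many photons. Unequal lifetimes are not required. In the coherent chain all $L$ modes decay at the same rate, yet the photons collapse onto two orbitals.

The theorems are asymptotic and give no convergence rate in $N$. They concern postselected states, whose heralding probability generally falls exponentially with $N$. Theorem 3 omits the longer-range couplings of the device in Ref. [4], and we have proved only that its threshold is sufficient. Entanglement across a spatial cut is a separate question. Theorem 1 is not tied to a particular lattice, and applies whenever the orbitals have a limiting distribution with $F_*>-\infty$.

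## APPENDIX A: PROOF OF THE VARIATIONAL PRINCIPLE

For $0<\delta<1$, let $F_\delta(z)=2\int\log(|\langle z,u\rangle|+\delta)\,d\nu$. By dominated convergence, $F_\delta$ is weakly continuous on balls. It decreases to $F$ as $\delta\to0$, so $F$ is weakly upper semicontinuous there.

Since $F(cz)=F(z)+\log|c|^2$, a weak limit of a maximizing sequence of unit vectors has norm one. Every such sequence therefore has a subsequence converging in norm to a point of $\mathcal M$.

Put $B=e^{A/2}$ and $\beta=e^{\|A\|/2}$. For $C\in\{1,B\}$, let $\Phi(C)=\sup_{\|z\|\le1}F(Cz)$. Weak compactness and monotonicity in $\delta$ give

$$\sup_{\|z\|\le1}F_\delta(Cz)\downarrow\Phi(C)\qquad(\delta\to0). \tag{A1}$$

The substitution $w=Bz/\|Bz\|$ shows that the right side of Eq. (5) is $\Phi(B)-\Phi(1)$.

For a set $I$ of photons, write $Z_I(C)=\|\prod_{j\in I}a^\dagger(Cu_j)|0\rangle\|^2$. This is the permanent of a Gram matrix, and $\langle e^{\hat A}\rangle=Z_X(B)/Z_X(1)$.

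### 1. Removing distant photons

Let $P$ project on the first $K$ sites, and set $\lambda=1/(2\beta)$. Let $G$ contain the photons with $\|Pu_j\|>\lambda$ and $\|PBu_j\|>\lambda$, and put $n=|G|$. The excluded orbitals form a closed set that shrinks to the empty set as $K\to\infty$. Weak convergence gives $\limsup_N(1-n/N)\le\epsilon_K$, with $\epsilon_K\to0$.

We have

$$Z_GZ_{X\setminus G}\le Z_X\le\binom Nn Z_GZ_{X\setminus G}. \tag{A2}$$

The first inequality is Lieb's: the permanent of a positive semidefinite matrix is at least the product of the permanents of two complementary principal blocks [13]. The second holds because the full vector is $\binom Nn^{1/2}$ times the symmetric projection of the tensor product of the two parts.

Moreover, $|\log[Z_{X\setminus G}(B)/Z_{X\setminus G}(1)]|\le(N-n)\|A\|$. It therefore suffices to prove that $N^{-1}\log[Z_G(C)/n!]$ approaches $\Phi(C)$ when $N\to\infty$ and then $K\to\infty$. Write $v_j=Cu_j$.

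### 2. Upper bound

Wick's formula gives $Z_G=\mathbb E\prod_{j\in G}|\langle\eta,v_j\rangle|^2$ for a standard complex Gaussian vector $\eta$. Write $P\eta=Rz$ with $\|z\|=1$, and let $d(v)=\|(1-P)v\|$.

The variable $\langle(1-P)\eta,v_j\rangle$ has $L^{2n}$ norm $b\,d(v_j)$, where $b=(n!)^{1/(2n)}$. Conditionally on $P\eta$, the Hölder and Minkowski inequalities bound the expectation by

$$\prod_{j\in G}\left(R|\langle z,v_j\rangle|+b\,d(v_j)\right)^2 .$$

Since $\mathbb ER^{2n}=(n+K-1)!/(K-1)!$, we have $\mathbb E\max(R,b)^{2n}\le2(n+1)^Kn!$. Hence

$$\frac{Z_G}{n!}\le2(n+1)^K\delta^{-2(N-n)}\sup_{\|z\|\le1}\prod_{j\in X}\left(|\langle z,v_j\rangle|+d(v_j)+\delta\right)^2 .$$

The logarithms of the factors are bounded Lipschitz functions of $u_j$, uniformly in $z$. Their empirical means thus converge uniformly in $z$, and

$$\limsup_N\frac1N\log\frac{Z_G}{n!}\le\sup_{\|z\|\le1}F_\delta(Cz)+\frac2\delta\int d(Cu)\,d\nu+2\epsilon_K\log\frac1\delta .$$

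Let $K\to\infty$ and then $\delta\to0$. By Eq. (A1), the bound tends to $\Phi(C)$.

### 3. Lower bound

Projecting on $n$ photons in one orbital $w\ne0$ gives

$$Z_G\ge n!\,\|w\|^{-2n}\prod_{j\in G}|\langle w,v_j\rangle|^2 .$$

Take $w=z+\delta\zeta$, where $\|z\|=1$ and $\zeta$ is a standard complex Gaussian vector in the range of $P$. We average the logarithm of this inequality.

The mean of $\log|a+be^{i\theta}|$ over $\theta$ is $\log\max(|a|,|b|)$. For $j\in G$, it follows that

$$\mathbb E\log|\langle w,v_j\rangle|^2\ge\log\max\{|\langle z,v_j\rangle|^2,\ c\delta^2\lambda^2\},$$

where $c=\exp\mathbb E\log|\zeta_1|^2\in(0,1)$. The right side is a bounded continuous function of $u_j$ and is at most $\|A\|$. Also, $\mathbb E\log\|w\|^2\le\log(1+\delta^2K)$. Therefore

$$\liminf_N\frac1N\log\frac{Z_G}{n!}\ge F(Cz)-\epsilon_K\|A\|-\log(1+\delta^2K).$$

Let $\delta\to0$, optimize over $z$, and let $K\to\infty$. This proves Eq. (5).

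### 4. Concentration

With $sA$ in place of $A$, the right side of Eq. (5) equals

$$\sup_{\|w\|=1}\left[F(w)-F_*+s\langle w|A|w\rangle\right]+O(s^2).$$

As $s\to0$, approximate optimizers form a maximizing sequence for $F$, so they approach $\mathcal M$. The expression is thus $sa+o(s)$. Chernoff's bound with small $s$ of either sign shows that $\hat A/N$ tends to $a$ in probability. It is bounded, so it also converges in mean square. ∎

## APPENDIX B: THE STATE FORMED BY GAUSSIAN ORBITALS

Let $\nu_{\mathbb R}$ and $\nu_{\mathbb C}$ be the laws of $D\xi/\|D\xi\|$, where the entries of $\xi$ are independent standard Gaussians, real and circular complex respectively.

**Lemma 1.** *If $\nu_N\to\nu_{\mathbb C}$, then $\rho_k\to(|e_1\rangle\langle e_1|)^{\otimes k}$. If the orbitals are real and $\nu_N\to\nu_{\mathbb R}$, then $\rho_k\to\frac12\sum_\pm(|w_\pm\rangle\langle w_\pm|)^{\otimes k}$, where $w_\pm=(e_1\pm ire_2)/\sqrt{1+r^2}$. Both limits are in trace norm.*

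*Proof.* In the complex case, $F(z)=\log\|Dz\|^2+\text{const}$. Its only maximizer up to a phase is $e_1$, and Theorem 1 applies.

In the real case, form the real two-column matrix $Y=(\operatorname{Re}z,\operatorname{Im}z)$, which has unit Hilbert–Schmidt norm. Let $\sigma_1,\sigma_2$ be the singular values of $DY$. Then $|\langle z,D\xi\rangle|^2$ has the law of $\sigma_1^2\xi_1^2+\sigma_2^2\xi_2^2$. The identity

$$\frac1{2\pi}\int_0^{2\pi}\log(\sigma_1^2\cos^2\theta+\sigma_2^2\sin^2\theta)\,d\theta=2\log\frac{\sigma_1+\sigma_2}2$$

gives $F(z)=2\log(\sigma_1+\sigma_2)+\text{const}$. With $O$ ranging over real matrices with two orthonormal columns,

$$\sigma_1+\sigma_2=\max_O\operatorname{Tr}(O^{T}DY)\le\max_O\|DO\|_{\rm HS}=\sqrt{1+r^2}. \tag{B1}$$

The eigenvalues of $D^2$ are distinct. Equality therefore holds exactly when $Y=DO/\|DO\|_{\rm HS}$ for some $O$ whose columns span $e_1,e_2$. Thus $\mathcal M$ consists of $w_\pm$, up to phases.

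Both maximizers give the same expectation to every real symmetric $A$, so Theorem 1 applies to all such operators. Choosing the projector on $x\ge3$ shows that $\rho_k$ is asymptotically supported on the first two sites. Every subsequence then has a further subsequence along which all $\rho_k$ converge in trace norm.

The limits form a consistent family of states on the symmetric subspaces of $(\mathbb C^2)^{\otimes k}$. By the quantum de Finetti theorem [14], such a family has the form $\int(|w\rangle\langle w|)^{\otimes k}dm(w)$ for a probability measure $m$.

Now take $A$ to be the Pauli matrices $\sigma_z$ and $\sigma_x$ on these two sites. Mean-square convergence forces $\langle w|\sigma_z|w\rangle=\tanh g$ and $\langle w|\sigma_x|w\rangle=0$ for $m$-almost every $w$. Only $w_\pm$ satisfy both conditions. Their weights are equal because $\rho_1$ is real. ∎

## APPENDIX C: ORBITALS OF THE COHERENT CHAIN

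Set $q_l=\pi l/p$, $c_l=2\cos q_l$, $E_l=c_l+\mu c_l^2$, and $W=e^{-it(h_0+\mu h_0^2)}$. Define

$$\xi_j(x)=\sqrt p\,i^{x-j}W_{xj}=\frac{2i^{x-j}}{\sqrt p}\sum_{l=1}^L\sin(q_lx)\sin(q_lj)\,e^{-iE_lt} \tag{C1}$$

for $x\le L$, and $\xi_j(x)=0$ otherwise. Multiplying the amplitude at site $x$ by $i^x$ turns the orbitals into $D\xi_j/\|D\xi_j\|$, up to phases. Undoing this gauge change turns $w_\pm$ into $z_\pm$. For $\mu=0$ the vectors $\xi_j$ are real, because $(h_0^n)_{xj}=0$ unless $n\equiv x-j\pmod2$.

Lemma 1 holds for every sequence of orbitals. Hence $\Delta_k$ is small whenever $N$ is large and $\nu_N$ is close to the relevant Gaussian law. To prove Theorem 2, it suffices to establish two facts:

1. For each $K$, the empirical law of $(\xi_j(1),\dots,\xi_j(K))$ tends to the standard Gaussian law.
2. The quantity $N^{-1}\sum_{j\in X}|\xi_j(x)|^2$ is bounded uniformly in $x$.

The second fact makes the part of $D\xi_j$ beyond site $K$ negligible for large $K$. For parts (a) and (c), we need the first fact in probability and the second in expectation.

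### 1. Counting resonances

**Lemma 2.** *Fix $m$. Among the solutions of $c_{l_1}+\dots+c_{l_m}=0$, all but $O(p^{(m-1)/2})$ split into pairs with $l_i+l_{i'}=p$.*

*Proof.* Put $\omega_i=e^{iq_{l_i}}$, and split the vanishing sum of the $2m$ terms $\omega_i^{\pm1}$ into minimal vanishing subsums. By Mann's theorem [15], the ratio of any two terms in a minimal vanishing sum of at most $2m$ roots of unity is a $Q$th root of unity. Here $Q$ is the product of the primes up to $2m$.

Place $i$ and $i'$ in the same class if $\omega_i^Q=\omega_{i'}^{\pm Q}$. Each subsum lies within one class. Call a class special if $\omega_i^{2Q}=1$. A special class admits $O(1)$ choices of its indices $l_i$, and any other class admits $O(p)$.

A nonspecial class has at least two members, since $\omega_i$ and $\omega_i^{-1}$ cannot share a subsum. There are thus at most $(m-1)/2$ nonspecial classes, unless all classes are pairs. In that case each pair satisfies $c_{l_i}+c_{l_{i'}}=0$, which means $l_i+l_{i'}=p$. ∎

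### 2. Typical distances: parts (a) and (c)

By the Kronecker–Weyl theorem, the phases $(e^{-iE_lt})_l$ equidistribute on a compact group. Let $\mathbb E$ denote its Haar average. Since $\Delta_k$ is a continuous function of the phases, the upper density of $\{t:\Delta_k\ge\epsilon\}$ is at most the Haar probability of that event.

The $E_l$ are distinct for $\mu=0$ and for transcendental $\mu$. Therefore $\mathbb E|\xi_j(x)|^2\le2$, which gives the second fact.

Take $x,x'\le K$ and $2K<j,j'<p-2K$, with either $j=j'$ or $|j-j'|>2K$. Orthogonality of the trigonometric functions gives

$$\mathbb E\,\xi_j(x)\overline{\xi_{j'}(x')}=\delta_{jj'}\delta_{xx'}. \tag{C2}$$

Each coefficient in Eq. (C1) has modulus at most $2/\sqrt p$. A moment of order $m$ is a sum over resonant $m$-tuples, each contributing $O(p^{-m/2})$.

For $\mu=0$, Lemma 2 leaves only pairings, up to a vanishing error. The tuples that admit two different pairings number $O(p^{m/2-1})$ and are negligible. The moments thus obey the real Wick formula, up to $o(1)$ uniformly in the sites.

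For transcendental $\mu$, attach a sign $s_i=\pm1$ to each factor according to whether it is conjugated. The $c_l$ are algebraic, so a resonance requires both

$$\sum_is_ic_{l_i}=0\qquad\text{and}\qquad\sum_is_ic_{l_i}^2=0 .$$

Since $-c_l=c_{p-l}$, Lemma 2 applies to the first equation and again leaves pairings. If some pair has equal signs, the second equation restricts its index to at most two values once the others are fixed. Such tuples are negligible. Only pairings of $\xi$ with $\bar\xi$ remain, which is the circular complex Wick formula.

Now discard the $O(K)$ inputs near the ends. Among the remaining inputs, only $O(KN)$ pairs have $|j-j'|\le2K$, and all moments are uniformly bounded. By Eq. (C2), each empirical moment has a mean tending to its Gaussian value and a variance tending to zero. A Gaussian law is determined by its moments, so the first fact follows, uniformly in $L\ge N$ and $X$. This proves parts (a) and (c).

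### 3. Ballistic distances: part (b)

Unitarity of $W$ gives $N^{-1}\sum_j|\xi_j(x)|^2\le p/N\le2/f$, which is the second fact. For $t=\tau p/2$, Poisson summation yields

$$W_{xj}=-\frac i\pi\sum_{m\in\mathbb Z}\int_{-\pi}^{\pi}\sin(qx)\,e^{i(n_mq-\tau p\cos q)}\,dq,\qquad n_m=j+2mp .$$

Fix $\tau$ and $x$. Let $\alpha=j/p$ stay away from the finitely many values with $|\alpha+2m|=\tau$. The terms with $|\alpha+2m|>\tau$ sum to $O(1/p)$, by integration by parts.

Each remaining term has stationary points at $-a_m$ and $\pi+a_m$, where $a_m=\arcsin[(\alpha+2m)/\tau]$. With $\Theta_m=n_ma_m+\tau p\cos a_m-\pi/4$, stationary phase gives

$$\xi_j(x)=\pm\sum_m\sqrt{\frac8{\pi\tau\cos a_m}}\,\sin(a_mx)\begin{cases}\sin\Theta_m,&x+j\text{ even}\\ \cos\Theta_m,&x+j\text{ odd}\end{cases}\ +o(1). \tag{C3}$$

The overall sign depends only on $x-j$ modulo 4.

For all but countably many $\alpha$, the numbers $a_m$ and $\pi$ are rationally independent. Otherwise, by analyticity, some nontrivial integer combination of the $a_m$ would be constant on an interval. Its derivative is a combination of the functions $[\tau^2-(\alpha+2m)^2]^{-1/2}$. On continuing to larger $\alpha$, the term with the largest $m$ diverges first, which is a contradiction.

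For bounded $s$, we have $\Theta_m(j+4s)=\Theta_m(j)+4sa_m+o(1)$. Divide each residue class of $X$ modulo 4 into windows of fixed length. Let $L$, and then the window length, tend to infinity. Weyl's criterion shows that the $\Theta_m$ become independent and uniform. The limiting empirical law is a mixture of the laws (C3), with a density in $\alpha$ of at most $1/f$.

Finally let $\tau\to\infty$. Discard the values of $\alpha$ for which some $|\alpha+2m|$ is within $\tau^{-1/2}$ of $\tau$. They have measure $O(\tau^{-1/2})$. For the others $\tau\cos a_m\ge\tau^{1/4}$, so the summands in Eq. (C3) tend uniformly to zero.

The covariance vanishes for odd $x-x'$. For even $x-x'$ it is, up to sign, the Riemann sum

$$\sum_m\frac{4\sin(a_mx)\sin(a_mx')}{\pi\tau\cos a_m}\longrightarrow\frac2\pi\int_{-\pi/2}^{\pi/2}\sin(ax)\sin(ax')\,da=\delta_{xx'} .$$

Lindeberg's central limit theorem gives the first fact and completes the proof of Theorem 2. ∎

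## APPENDIX D: THE DISSIPATIVE CHAIN

### 1. With the skin effect

The method of images expresses $G(x,j)=(e^{th_0})_{xj}$ through modified Bessel functions:

$$G(x,j)=\sum_m\left[I_{j+2mp-x}(\tau p)-I_{j+2mp+x}(\tau p)\right].$$

Let $\alpha=j/p\in[\alpha_0,1-\alpha_0]$ and $\sinh\kappa=\alpha/\tau$. The uniform large-order expansion [16] gives $I_{j\mp x}/I_j\to e^{\pm\kappa x}$ at fixed $x$. The terms with $m\ne0$ are exponentially smaller, because $|j+2mp|\ge j+2\alpha_0p$. Hence $G(x,j)/I_j\to2\sinh\kappa x$, uniformly in $\alpha$.

To control large $x$, write $e^{th_0}=\lim_n(1+th_0/n)^n$. For $n\ge t$, each factor convolves with the log-concave sequence $(t/n,1,t/n)$ and restricts to an interval. Both operations preserve log-concavity. Therefore $G(x+1,j)/G(x,j)$ is nonincreasing in $x$.

The hypothesis $\tau\sinh g\ge1$ keeps $\kappa$ uniformly below $g$. For some fixed $K$ and all large $L$, the ratio $rG(K+1,j)/G(K,j)$ is then uniformly below one. The orbitals have uniform geometric tails, and they converge uniformly in $\ell^2$ to the normalized vectors $r^x\sinh\kappa x$.

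Along any subsequence on which the distribution of $j/p$ converges, $\nu_N$ thus tends to a measure on strictly positive vectors, with $F(e_1)>-\infty$. Replacing $z$ by its entrywise modulus increases $F$ strictly, unless $z$ has constant phase.

On nonnegative vectors, $F$ is concave. Two distinct nonnegative unit maximizers would have a midpoint of norm below one with $F\ge F_*$, which is impossible. The maximizer is therefore unique up to a phase, and Theorem 1 proves part (a).

### 2. Without the skin effect

We show that the total position fluctuates too little for a condensate spread over the lattice. The use of such fluctuations to exclude condensation follows the idea of Ref. [17].

*Removing the ends.* The kernel $e^{-2t}G(x,j)$ describes a simple random walk killed at the ends. By Chernoff's maximal bound, a displacement of $\epsilon p$ before time $\tau p/2$ has probability at most $2e^{-cp}$, with $c=c(\epsilon,\tau)>0$. The $\ell^2$ norm of the kernel is at least of order $p^{-1/2}$. The normalized orbitals thus differ from those of the infinite lattice by an exponentially small amount.

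For an $(N-1)$-photon vector $\phi$,

$$\|v\|\,\|\phi\|\le\|a^\dagger(v)\phi\|\le\sqrt N\,\|v\|\,\|\phi\|.$$

Replacing the orbitals one at a time therefore changes $\Psi$ by $o(1)$. From now on we work on $\mathbb Z$.

*Position fluctuations.* Let $\hat x$ be the sum of the photon positions, and let $\Psi_0$ be the input state. Put $Y(T)=\langle\Psi_0|e^{T\hat h_0}|\Psi_0\rangle$. Conjugation by $e^{sx/2}$ multiplies the two shifts in $h_0$ by $e^{\pm s/2}$. These shifts commute, so

$$\langle e^{s\hat x}\rangle=e^{s\sum_{j\in X}j}\;\frac{Y(2t\cosh(s/2))}{Y(2t)} .$$

Since $\|\hat h_0\|\le2N$, we obtain

$$\operatorname{Var}\hat x=\frac t2\,\frac{Y'(2t)}{Y(2t)}\le tN\le\frac{\tau p^2}2 .$$

Set $\theta=\theta_0/p$ with $\theta_0=\min(1,\tau^{-1/2})$, and let $\Psi_\theta=e^{i\theta\hat x}\Psi$. Then

$$|\langle\Psi|\Psi_\theta\rangle|\ge1-\tfrac12\theta^2\operatorname{Var}\hat x\ge\tfrac34. \tag{D1}$$

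*Density.* The vector $\prod_ja^\dagger(u_j)|0\rangle$ has norm at least one. By the Cauchy–Schwarz inequality, a permutation-symmetric event for the positions has probability at most $N!$ times its probability for independent photons with distributions $|u_j|^2$.

For independent photons, the probability that more than $\epsilon N$ of them move farther than $\epsilon p$ is at most $2^Ne^{-c'Np}$, with $c'>0$. This still tends to zero after multiplication by $N!$. Consequently,

$$\left|\operatorname{Tr}\rho_1e^{i\theta x}\right|=\Big|\frac1N\sum_{j\in X}e^{i\theta j}\Big|+o(1)\le1-c''+o(1). \tag{D2}$$

Here $c''>0$, because $X$ contains at least $fL$ distinct sites and $\theta|j-j'|\le1$.

*Conclusion.* Suppose that $S_2\to0$ along a subsequence. Let $z$ be the leading eigenvector of $\rho_1$, whose eigenvalue then tends to one. Put $z_\theta=e^{i\theta x}z$, and let $\hat n_\theta$ count the photons in $z_\theta$. Since $\|\rho_2-(|z\rangle\langle z|)^{\otimes2}\|_1\to0$,

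$$\left\|\left(\hat n_\theta/N-|\langle z_\theta,z\rangle|^2\right)\Psi\right\|\to0,\qquad\left\|\left(\hat n_\theta/N-1\right)\Psi_\theta\right\|\to0 .$$

Evaluating $\langle\Psi|\hat n_\theta|\Psi_\theta\rangle/N$ in both ways gives $(1-|\langle z_\theta,z\rangle|^2)\langle\Psi|\Psi_\theta\rangle\to0$. By Eq. (D1), $|\langle z|e^{i\theta x}|z\rangle|\to1$. This contradicts Eq. (D2) and proves part (b). ∎
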